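\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}
\newcommand{\hn}{\widehat\nabla}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newtheorem*{theorem}{Theorem}

\title[A short proof of Lott's formula]{A short proof of Lott's formula for mean curvature flow in a Ricci flow background}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lott computed the time derivative of the weighted Gibbons--Hawking--York action of a domain whose boundary moves by mean curvature in a Ricci flow. The boundary term extends Hamilton's Harnack expression. We give a short proof from Bochner's formula, the contracted Bianchi identity and the evolution of the scalar curvature. It needs no evolution equation for the second fundamental form, the mean curvature or the unit normal, and it does not use Perelman's pointwise entropy identity.
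\end{abstract}

\maketitle

\section{The theorem}

Let $g(t)$ be a Ricci flow, $\partial_t g=-2\Ric$, on an $n$-manifold, and let $R$ be its scalar curvature. Let $M_t$ be a smooth family of compact domains with smooth boundaries $\Sigma_t$. On $\Sigma_t$, let $\nu$ be the inward unit normal and $\hn$ the tangential gradient. The second fundamental form is $A(X,Y)=-\ip{\nabla_X\nu}{Y}$, and the mean curvature is $H=\tr A$.

We say that $\Sigma_t$ moves by mean curvature if its normal velocity is $H\nu$. As usual, $\partial H/\partial t$ then means the derivative of $H$ along the normal motion, that is, along the space-time vector $\partial_t+H\nu$.

For a function $f$, smooth in space and time up to the boundary, put
\[
dm=e^{-f}\,dV,\qquad d\sigma=e^{-f}\,dA,\qquad S=\Ric+\nabla^2f .
\]
The weighted Gibbons--Hawking--York action is
\[
I_\infty=\int_{M_t}R_\infty\,dm+2\int_{\Sigma_t}(H+\nu f)\,d\sigma,
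\qquad R_\infty=R+2\Delta f-|\nabla f|^2 .
\]

\begin{theorem}[Lott {\cite[Theorem 1]{Lott}}]
Suppose that $\Sigma_t$ moves by mean curvature, that $u=e^{-f}$ solves $\partial_tu=(-\Delta+R)u$ on $M_t$, and that $H+\nu f=0$ on $\Sigma_t$. Then
\begin{equation}\label{main}
\frac{dI_\infty}{dt}=2\int_{M_t}|\Ric+\nabla^2 f|^2\,dm+2\int_{\Sigma_t}Z\,d\sigma,
\end{equation}
where
\[
Z=\frac{\partial H}{\partial t}-2\ip{\hn f}{\hn H}+A(\hn f,\hn f)
+2\Ric(\nu,\hn f)-\frac12\,\nu R-H\Ric(\nu,\nu).
\]
\end{theorem}

In Euclidean space, $Z$ is Hamilton's Harnack expression \cite{Ham95} evaluated on the vector $-\hn f$.

\section{Earlier proofs, and what is new}

For closed manifolds, \eqref{main} is Perelman's formula \cite[\S1]{Per}. I know of two methods for a moving boundary.

\emph{Lott's method} \cite{Lott} starts from the first variation of $I_\infty$ under a general change of metric, and transforms the boundary term using the Codazzi equation and integration by parts on $\Sigma_t$. To recognize $\partial H/\partial t$ in the result, it derives the evolution equations of $A$ and $H$, using Simons' identity. This approach has been extended to coupled flows in \cite{GH,GHS}.

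\emph{Ecker's method} \cite[Propositions 3.1, 3.2 and 3.4]{Ecker} is earlier and is the shorter of the two. It generalizes a computation of Ni \cite{Ni} for fixed domains. Ecker carries it out for the $\mathcal W$-functional in Euclidean space, and remarks that the calculations go through in a Ricci flow. In the present notation, one writes the action as the single integral $\int R_\infty\,dm$ and applies Perelman's pointwise identity
\[
(\partial_t+\Delta)R_\infty-2\ip{\nabla f}{\nabla R_\infty}=2|S|^2 .
\]
The usual proof of this identity needs the three facts \eqref{facts} below and also the variation of the Laplacian. The resulting boundary term $\nu R_\infty$ contains third derivatives of $f$. To convert it into $2Z$, one commutes the time derivative with the gradient, computes the evolution of $\nu$, and differentiates the boundary condition in time.

\emph{The proof given here} writes the action as
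\begin{equation}\label{action}
I_\infty=\int_{M_t}\bigl(R+|\nabla f|^2\bigr)\,dm+2\int_{\Sigma_t}H\,d\sigma
\end{equation}
and differentiates the two integrals separately. Then $\partial H/\partial t$ is present from the start and does not have to be reconstructed. The only unwanted term is a multiple of $H\,S(\nu,\nu)$, which the two integrals produce with opposite signs.

This removes the first variation of the action, the Codazzi and Simons identities, and the evolution of $A$ and $H$ from Lott's method. It removes Perelman's identity, the variation of the Laplacian, the evolution of $\nu$ and the time derivative of the boundary condition from Ecker's. The boundary calculation that remains is the variation of the area element and one tangential derivative of $\nu f=-H$.

What is new is this route to the theorem; its ingredients are standard. The form \eqref{action} is the analogue of Ecker's definition of his functional. Transport along $-\nabla f$ comes from Perelman, and both Ecker and Lott use it. Step~2 below is the familiar Bochner computation for closed manifolds (compare \cite{GPT}), with the divergence terms retained. Differentiating Neumann data tangentially is classical, as in Reilly's formula \cite{Reilly}, and is also a step in \cite{Lott}.

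\section{The proof}

We use three textbook facts: the evolution of scalar curvature under Ricci flow \cite{Ham82}, Bochner's formula, and the contracted Bianchi identity. They read
\begin{equation}\label{facts}
\begin{gathered}
(\partial_t-\Delta)R=2|\Ric|^2,\\
\Delta|\nabla f|^2=2|\nabla^2f|^2+2\Ric(\nabla f,\nabla f)+2\ip{\nabla f}{\nabla\Delta f},\\
2\Div\Ric=\nabla R .
\end{gathered}
\end{equation}
Symmetric $2$-tensors are identified with endomorphisms. Put
\[
q=|\nabla f|^2,\qquad Dh=\partial_th-\ip{\nabla f}{\nabla h},\qquad
\Div_fX=\Div X-\ip{\nabla f}{X}.
\]
Since $\nu$ points inward, the divergence theorem is
\begin{equation}\label{div}
\int_{M_t}\Div_fX\,dm=-\int_{\Sigma_t}\ip{X}{\nu}\,d\sigma .
\end{equation}
As $R_\infty=R+q+2\Div_f\nabla f$, this proves \eqref{action}. The hypotheses on $f$ say that
\begin{equation}\label{hyp}
(\partial_t+\Delta)f=q-R\quad\text{on }M_t,
\qquad\qquad
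\nabla f+H\nu=\hn f\quad\text{on }\Sigma_t .
\end{equation}

\subsection*{Step 1: transport}
By \eqref{hyp}, the space-time vector field $D=\partial_t-\nabla f$ equals $(\partial_t+H\nu)-\hn f$ on $\Sigma_t$. It is therefore tangent to the moving boundary, and its flow identifies the compact pairs $(M_t,\Sigma_t)$ at different times. Under this identification, $g$ and $f$ have time derivatives
\[
-2\Ric-\mathcal L_{\nabla f}\,g=-2S
\qquad\text{and}\qquad
Df=-R-\Delta f=-\tr S .
\]
The logarithmic derivative of a Riemannian volume element is half the trace of the derivative of the metric. So the logarithmic derivatives of $e^{-f}$, $dV$ and $dA$ are, respectively,
\[
\tr S,\qquad -\tr S,\qquad -\tr S+S(\nu,\nu).
\]
Thus $dm$ is constant, and $d\sigma$ has derivative $S(\nu,\nu)\,d\sigma$. Differentiating \eqref{action} gives
\begin{equation}\label{transport}
\frac{dI_\infty}{dt}=\int_{M_t}D(R+q)\,dm
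+2\int_{\Sigma_t}\bigl(DH+H\,S(\nu,\nu)\bigr)\,d\sigma .
\end{equation}

\subsection*{Step 2: the interior}
Each fact in \eqref{facts} supplies one term of the square $2|\Ric+\nabla^2f|^2$:
\begin{equation}\label{three}
\begin{aligned}
DR-\Div_f\nabla R&=2|\Ric|^2,\\
Dq+\Div_f\nabla q&=2|\nabla^2f|^2+4\Ric(\nabla f,\nabla f)-2\ip{\nabla f}{\nabla R},\\
4\Div_f\bigl(\Ric(\nabla f)\bigr)&=4\ip{\Ric}{\nabla^2f}-4\Ric(\nabla f,\nabla f)+2\ip{\nabla f}{\nabla R}.
\end{aligned}
\end{equation}
In the first line, the left side is $(\partial_t-\Delta)R$. In the second, the left side is $(\partial_t+\Delta)q-2\ip{\nabla f}{\nabla q}$. To evaluate it, add
\[
\partial_tq=2\Ric(\nabla f,\nabla f)+2\ip{\nabla f}{\nabla\partial_tf}
\]
to Bochner's formula and use $(\partial_t+\Delta)f=q-R$. The third line is the product rule and the Bianchi identity.

Now add the three lines. Since $\nabla q=2\nabla^2f(\nabla f)$, the sum is
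\begin{equation}\label{interior}
D(R+q)+2\Div_f\Bigl(S(\nabla f)+\Ric(\nabla f)-\tfrac12\nabla R\Bigr)=2|S|^2 .
\end{equation}

\subsection*{Step 3: the boundary}
Insert \eqref{interior} into \eqref{transport} and apply \eqref{div}. The two boundary terms containing $S$ combine, because $S(\nabla f,\nu)+H\,S(\nu,\nu)=S(\hn f,\nu)$ by \eqref{hyp}. Hence
\begin{equation}\label{compact}
\frac{dI_\infty}{dt}=2\int_{M_t}|S|^2\,dm
+2\int_{\Sigma_t}\Bigl(DH+S(\hn f,\nu)+\Ric(\nabla f,\nu)-\tfrac12\,\nu R\Bigr)\,d\sigma .
\end{equation}
For $X$ tangent to $\Sigma_t$, the vector $\nabla_X\nu$ is also tangent, so
\[
\nabla^2f(X,\nu)=X(\nu f)-\ip{\nabla f}{\nabla_X\nu}=-XH+A(X,\hn f).
\]
By this and \eqref{hyp}, the first three boundary terms in \eqref{compact} are
\begin{align*}
DH&=\frac{\partial H}{\partial t}-\ip{\hn f}{\hn H},\\
S(\hn f,\nu)&=\Ric(\nu,\hn f)-\ip{\hn f}{\hn H}+A(\hn f,\hn f),\\
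\Ric(\nabla f,\nu)&=\Ric(\nu,\hn f)-H\Ric(\nu,\nu).
\end{align*}
Together with $-\frac12\nu R$ they add up to $Z$. This proves the theorem. \qed

\section{Complements}

The proof above is complete. This section records what else the same calculation gives.

\subsection{A fixed manifold with boundary}
Lott also states the formula for the modified flow $\partial_tg=-2S$, $\partial_tf=-\tr S$ on a fixed compact manifold, with $H+\nu f=0$ on the boundary \cite[Proposition 3]{Lott}. The proof covers this form too, without any ambient manifold.

Let $D$ be the ordinary time derivative. The computation of Step~1 gives \eqref{transport} directly. Near an interior point, pulling back by the local flow of $\nabla f$ turns $(g,e^{-f})$ into a Ricci flow and a solution of the conjugate heat equation. So \eqref{interior} holds in the interior, and up to the boundary by continuity. Step~3, with $DH$ left as it is, gives the boundary integrand
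\[
DH-\ip{\hn f}{\hn H}+A(\hn f,\hn f)+2\Ric(\nu,\hn f)-\tfrac12\,\nu R-H\Ric(\nu,\nu),
\]
which is the one in that proposition.

\subsection{Arbitrary normal speed}
We never used $H=\tr A$. The theorem therefore holds for any smooth normal velocity $\beta\nu$, with $H$ replaced by $\beta$ in the action, in the boundary condition and in $Z$. Ecker works in this generality in Euclidean space.

\subsection{Arbitrary evolution of the metric}
Let $\partial_tg=-2P$ for any smooth symmetric tensor $P$, and put $p=\tr P$. Replace $(\Ric,R)$ by $(P,p)$ in $I_\infty$, in $S$, in $Z$ and in the equation for $u$. Steps 1 and 3 are unchanged. After the same replacement, the right sides of the three lines \eqref{three} acquire the additional terms
\begin{gather*}
E_1=(\partial_t-\Delta)p-2|P|^2,\qquad
E_2=2(\Ric-P)(\nabla f,\nabla f),\\
E_3=\ip{4\Div P-2\nabla p}{\nabla f}.
\end{gather*}
Consequently
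\[
\frac{dI_\infty}{dt}=\int_{M_t}\bigl(2|P+\nabla^2f|^2+E_1+E_2+E_3\bigr)\,dm+2\int_{\Sigma_t}Z\,d\sigma .
\]
The sum $E_1+E_2+E_3$ is M\"uller's quantity \cite{Muller} evaluated on $\nabla f$; for closed manifolds, see \cite{GPT}. This formula applies in particular to the coupled flows considered in \cite{GH,GHS}.

\subsection{The $\mathcal W$-functional}
Return to the setting of the theorem. Let $\tau=T-t>0$, and put
\[
\tilde f=f-\frac n2\log(4\pi\tau),\qquad
\mathcal W=\tau I_\infty+\int_{M_t}(\tilde f-n)\,dm .
\]
By \eqref{action} and \eqref{div}, we have $I_\infty=\int_{M_t}\tr S\,dm+\int_{\Sigma_t}H\,d\sigma$. By Step~1, the integral $\int_{M_t}(\tilde f-n)\,dm$ has derivative $\int_{M_t}\bigl(\frac n{2\tau}-\tr S\bigr)\,dm$. Combining these with \eqref{main} and completing the square gives
\[
\frac{d\mathcal W}{dt}=2\tau\int_{M_t}\Bigl|S-\frac g{2\tau}\Bigr|^2dm
+2\tau\int_{\Sigma_t}\Bigl(Z-\frac H{2\tau}\Bigr)\,d\sigma .
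\]
In Euclidean space this is Ecker's formula \cite{Ecker}. Its right side can be negative, as Chen and Wang recently showed \cite{CW}.

\end{document}
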